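\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{The Critical Growth of the Interaction in Multi-Dimensional BSDEs of Diagonally Quadratic Generators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider systems of BSDEs with bounded terminal values and generators $f^i(z^i)+h^i(y,z)$, where $f^i$ is of quadratic growth and $h$ grows like $|y|+|z|^p$. For a given diagonal part $f$, we find the exponent $p$ up to which a global bounded solution exists for all data. It is at least $2/3$ if each $f^i$ is convex, concave or of constant sign, and it is characterized by an elementary inequality if $f$ is deterministic and star-shaped. We compute it for every $f$ that is positively homogeneous of degree two: it equals $0$, $2$ or $2/(3-\vartheta)$, where $\vartheta\in[0,1]$ is an exponent of \L ojasiewicz type. In particular, quadratic forms $f^i$ tolerate all Lipschitz interactions if and only if they are semi-definite and have the same kernel.
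\end{abstract}

AMS Subject Classification: 60H10; 60H30; 93E20

Keywords: Backward stochastic differential equation, Diagonally quadratic generator, BMO martingale, Critical exponent, Stochastic target

\section{Introduction}

Let $W$ be a $d$-dimensional Brownian motion on $(\Omega,\mathscr F,P)$, with augmented filtration $\{\mathscr F_t\}$, and let $n\ge2$. We study the system of backward stochastic differential equations (BSDEs)
\begin{equation}\label{bsde}
Y^i_t=\xi^i+\int_t^T\big[f^i(s,Z^i_s)+h^i(s,Y_s,Z_s)\big]\,ds-\int_t^TZ^i_s\,dW_s,\quad i=1,\dots,n,
\end{equation}
where $z^i$ is the $i$th row of $z\in R^{n\times d}$. The \emph{diagonal part} $f$ has quadratic growth, the \emph{interaction} $h$ has subquadratic growth, and $\xi$ is bounded.

BSDEs go back to Bismut~\cite{Bismut} and to Pardoux and Peng~\cite{PP}. Kobylanski~\cite{Kob} solved the scalar quadratic equation, and Tevzadze~\cite{Tev} solved quadratic systems with small terminal values. Frei and dos Reis~\cite{FR} showed that general quadratic systems need not be solvable. Hu and Tang~\cite{HT14,HT} introduced the class~\eqref{bsde} and proved that it is always solvable locally in time. Their preprint~\cite[Theorem 2.7]{HT14} asserts global solvability for every Lipschitz $h$, relying on an a priori bound taken from Cheridito and Nam~\cite{CN}. The journal version~\cite{HT} requires $h$ to be bounded in $z$.

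Fan, Hu and Tang~\cite{FHT} allowed the growth $|z|^p$, for any $p<2$, when every $f^i$ is strictly quadratic. Without this condition, Tang and Yang~\cite{TY} allowed logarithmic growth, and Yang~\cite{Yang} allowed a small power that depends on the size of the data. Yang also raised the question of general subquadratic interactions. Triangular and mixed structures are treated by Luo~\cite{Luo} and by Fan, Hu and Tang~\cite{FHT25,FHT26}, and Markovian systems by Xing and \v Zitkovi\'c~\cite{XZ}. To our knowledge, no fixed power $p>0$ was known to be allowed in fully coupled non-Markovian systems with degenerate quadratic diagonal parts. Such diagonal parts are typical of incomplete markets~\cite{HIM}.

In this paper we fix $f$ and ask for the critical exponent $p^*(f)$ up to which~\eqref{bsde} has a global bounded solution for all $\xi$ and all $h$ of growth $|y|+|z|^p$. For quadratic forms $f^i$ the answer is as follows.
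\begin{center}
\begin{tabular}{l|c}
the forms $f^1,\dots,f^n$&$p^*(f)$\\ \hline
all definite (known from \cite{FHT})&$2$\\
semi-definite, with the same nonzero kernel&$1$\\
semi-definite, with kernels not all equal&$2/3$\\
at least one indefinite&$0$
\end{tabular}
\end{center}
The last three values are attained. Thus the global theorem of~\cite{HT14} is true in the first two cases and false in the other two. For instance, it fails for the convex generator $g^1=(z^1_1)^2+|z^2|$, $g^2=(z^2_2)^2+|z^1|$ (Example~\ref{explicit}).

The table is a special case of our results. Theorem~\ref{thm1} gives global solutions for random, possibly non-convex diagonal parts. Theorem~\ref{thm2} determines $p^*(f)$ for all deterministic star-shaped $f$, including all convex or concave ones. Theorem~\ref{thm3} gives a formula for all homogeneous $f$. Theorem~\ref{thm4} shows that an infinite sequence of further exponents appears when $h$ is bounded in $y$. We do not determine $p^*(f)$ for an $f$ that is neither star-shaped nor homogeneous, and our non-existence results concern bounded solutions.

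For existence, we subtract from $Y^i$ concave functions of the other components, whose slopes depend on the size of the solution. This refines the a priori bounds along fixed directions used by Bensoussan and Frehse~\cite{BF} and in~\cite{XZ}, and it is related to backward viability~\cite{BQR}. For non-existence, we run the equation forward along translating profiles, as in the approach of Soner and Touzi~\cite{ST} to geometric flows through stochastic targets. Martingales confined to an interval also drive the counterexamples of Frei and dos Reis~\cite{FR} and of Kramkov and Pulido~\cite{KP}.

Section 2 recalls the local theory and states the results. Section 3 establishes global solutions, and Section 4 constructs data without a global solution. Section 5 identifies the critical exponent, and Section 6 treats interactions that are bounded in $y$.

\section{Preliminaries and statement of main results}

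Coefficients are progressively measurable, and inequalities between them hold $dP\otimes dt$-a.e., for all values of the other variables. We write $|\cdot|_\infty$ for the essential supremum norm and $Z\cdot W$ for the stochastic integral. A solution $(Y,Z)$ is called \emph{bounded} if $Y$ is bounded.

We use the following facts from Kazamaki~\cite{Kaz}. The $BMO_q$ norms, $1\le q<\infty$, are equivalent. The stochastic exponential of a continuous BMO martingale is the density of an equivalent probability. The associated Girsanov transformation is an isomorphism between the two BMO spaces.

Our assumptions are those of~\cite{HT14}. The normalization $f(t,0)=0$ costs nothing, since a bounded term can be moved into $h$.

\medskip
$(\mathscr A1)$ For each $i$, $f^i(t,0)=0$ and $|f^i(t,z)-f^i(t,z')|\le C(1+|z|+|z'|)|z-z'|$ for $z,z'\in R^d$.

$(\mathscr A2)$ There is $\alpha\in[0,1)$ such that $|h(t,0,0)|\le C$ and
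\[
|h(t,y,z)-h(t,y',z')|\le C|y-y'|+C(1+|z|^\alpha+|z'|^\alpha)|z-z'|.
\]

$(\mathscr A3)$ The terminal value $\xi$ is $\mathscr F_T$-measurable and bounded.

\begin{lem}\label{local}
Assume $(\mathscr A1)$ and $(\mathscr A2)$, and let $t_1\le T$.

(i) For each $r>0$ there is $\eps>0$, independent of $t_1$, such that every $\mathscr F_{t_1}$-measurable terminal value bounded by $r$ admits a bounded solution on $[(t_1-\eps)^+,t_1]$.

(ii) On any interval $[t_0,t_1]$ there is at most one bounded solution with a given terminal value. For this solution, $Z\cdot W$ is a BMO martingale, and the functions $m_i(t):=\sup_{t\le s\le t_1}|Y^i_s|_\infty$ are continuous.
\end{lem}

\begin{proof}
Part (i) is the local theorem of Hu and Tang~\cite[Theorem 2.2]{HT}; see also~\cite[Theorem 2.1]{FHT}. Part (ii) follows by their method, which we recall.

If $Y$ is bounded and $\mu$ is large, the drift of $\sum_ie^{\mu Y^i}$ is at least $c|Z|^2-C'$ with $c>0$, because $h$ is subquadratic. By localization, $Z\cdot W$ is a BMO martingale.

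Let $(\Delta Y,\Delta Z)$ be the difference of two bounded solutions. The difference of their terms $f^i$ equals $\Delta Z^ib^i$, with $b^i\cdot W$ in BMO. Let $E^i$ be the expectation under the corresponding Girsanov measure. For stopping times $\tau$ in $[t_1-\eps,t_1]$, H\"older's inequality and the facts above give
\begin{align*}
|\Delta Y^i_\tau|^2+E^i_\tau\int_\tau^{t_1}|\Delta Z^i_s|^2ds&=E^i_\tau\Big[\Big(\int_\tau^{t_1}\Delta h^i_s\,ds\Big)^2\Big]\\
&\le C'\eps^{1-\alpha}\big(|\Delta Y|_\infty^2+\|\Delta Z\cdot W\|^2_{BMO_2}\big).
\end{align*}
The norms are taken on $[t_1-\eps,t_1]$, and $C'$ does not depend on this subinterval. For small $\eps$ the two solutions agree there, and we iterate.

Finally, removing $f^i(s,Z^i_s)$ by Girsanov's theorem gives $|Y^i_s|_\infty\le|Y^i_t|_\infty+C'(t-s)^{(1-\alpha)/2}$ for $s<t$. Hence $m_i$ is continuous.
\end{proof}

Fix $T>0$ and a diagonal part $f$ satisfying $(\mathscr A1)$. For $p\in[0,2)$ and $\beta\in\{0,1\}$, consider the growth condition
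\begin{equation}\label{growth}
|h(t,y,z)|\le C'(1+\beta|y|+|z|^p)\quad\text{for some }C'>0.
\end{equation}
We call $p$ \emph{admissible} if~\eqref{bsde} has a bounded solution on $[0,T]$ for all $(h,\xi)$ satisfying $(\mathscr A2)$, $(\mathscr A3)$ and~\eqref{growth} with $\beta=1$. This solution is then unique, and $Z\cdot W$ is a BMO martingale. We call $p$ \emph{$z$-admissible} if the same holds with $\beta=0$. The suprema of these exponents are denoted by $p^*(f)$ and $p^*_z(f)$, so that $p^*(f)\le p^*_z(f)$. The exponent $0$ is always admissible~\cite[Theorem 2.4]{FHT}.

Changing the sign of $(Y^i,Z^i)$ replaces $f^i$ by its \emph{reflection} $\check f^i(t,z):=-f^i(t,-z)$ and does not affect admissibility. The hypotheses below therefore need only hold after some components have been reflected.

We call $f^i$ \emph{star-shaped} if $f^i(t,\eps z)\le\eps f^i(t,z)$ for $0\le\eps\le1$. Convex functions are star-shaped, and so are nonnegative functions that are positively homogeneous of degree two. Dividing by $\eps$ and letting $\eps\to0$, we see that star-shaped components satisfy
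\begin{equation}\label{sign}
f^i(t,z)\ge-C|z|,\quad i=1,\dots,n.
\end{equation}

We can now state the results.

\begin{thm}\label{thm1}
Assume $(\mathscr A1)$ and~\eqref{sign}.

(i) The exponent $2/3$ is admissible.

(ii) Suppose also that, for some $\eps_0>0$, all $i$ and all $a_j\in[0,\eps_0]$,
\begin{equation}\label{balance}
f^i\Big(t,\sum_{j\ne i}a_jz^j\Big)\le\sum_{j\ne i}\big[a_jf^j(t,z^j)+C(1+|z^j|)\big].
\end{equation}
Then the exponent $1$ is admissible. In particular, \eqref{bsde} has a unique bounded solution on $[0,T]$ for every Lipschitz interaction and every bounded $\xi$.
\end{thm}

In the remaining results, $f$ satisfies $(\mathscr A1)$ and does not depend on $(\omega,t)$. Whenever they assert that some $p\le1$ is not admissible, the counterexample has a globally Lipschitz $h$. For $p\in(0,2)$ we introduce the following condition.

\medskip
$(\mathscr B_p)$ There are arbitrarily large $M$ such that, for each $i$, some numbers $\eps_j\in(0,1]$, $j\ne i$, satisfy
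\begin{equation}\label{B}
f^i\Big(\sum_{j\ne i}\eps_jz^j\Big)+\sum_{j\ne i}|z^j|^p\le\sum_{j\ne i}\eps_j\Big(f^j(z^j)+\frac{|z^j|^2}{M}\Big)+M\quad\text{for all }z.
\end{equation}

\begin{thm}\label{thm2}
If every $f^i$ is star-shaped, then
\[
p^*(f)=\sup\{p\in(0,2):(\mathscr B_p)\text{ holds}\}.
\]
\end{thm}

Now let the $f^i$ be positively homogeneous of degree two. A nonnegative $f^i$ is called \emph{definite} if it vanishes only at $0$, and \emph{degenerate} otherwise. If all $f^i$ are nonnegative, define for $0<\delta<1$
\[
\varpi(\delta):=\delta\vee\max_i\max\Big\{f^i\Big(\sum_{j\ne i}w^j\Big):\ \sum_{j\ne i}|w^j|^2\le1,\ \sum_{j\ne i}f^j(w^j)\le\delta\Big\},
\]
and
\[
\vartheta:=\limsup_{\delta\to0}\frac{\log\varpi(\delta)}{\log\delta}\in[0,1].
\]

\begin{thm}\label{thm3}
Let every $f^i$ be positively homogeneous of degree two.

(i) If some $f^i$ changes sign, then $p^*(f)=p^*_z(f)=0$.

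Otherwise, reflect so that all $f^i$ are nonnegative.

(ii) If all $f^i$ are definite, then $p^*(f)=2$.

(iii) If some $f^i$ is degenerate, then
\[
p^*(f)=\frac2{3-\vartheta}.
\]
This exponent is itself admissible if $\liminf_{\delta\to0}\delta^{-\vartheta}\varpi(\delta)<\infty$, and in particular if $f$ is semi-algebraic.
\end{thm}

\begin{cor}\label{cor}
Let $f$ be semi-algebraic and positively homogeneous of degree two. Then~\eqref{bsde} has a global bounded solution for all Lipschitz $h$ and all bounded $\xi$ if and only if, after reflections, there is $C'>0$ such that
\begin{equation}\label{compare}
0\le f^i\Big(\sum_{j\ne i}z^j\Big)\le C'\sum_{j\ne i}f^j(z^j)\quad\text{for all $i$ and $z$}.
\end{equation}
For quadratic forms, $p^*(f)$ is given by the table in Section 1.
\end{cor}

For $m\ge1$, let $\pi_m$ be the unique root in $(2/3,1]$ of
\[
p\Big(\frac{2p}{2-p}\Big)^{m-1}=1.
\]
Thus $\pi_1=1$, $\pi_2=(\sqrt{17}-1)/4$, and $\pi_m$ decreases to $2/3$.

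\begin{thm}\label{thm4}
Let the $f^i$ be nonnegative quadratic forms, not all definite. If their kernels are totally ordered by inclusion, and there are $m$ distinct nonzero kernels, then $p^*_z(f)=\pi_m$. Otherwise $p^*_z(f)=2/3$. In both cases $p^*_z(f)$ is $z$-admissible.
\end{thm}

\begin{ex}
(a) Let $f^i(t,z)=\gamma_i^{-1}\phi(t,\gamma_iz)$, where $\gamma_i\ne0$ and $\phi$ is a random convex function satisfying $(\mathscr A1)$. After reflections all $\gamma_i$ are positive, and Jensen's inequality gives~\eqref{balance}. This covers $f^i=\frac{\gamma_i}2|z\Pi_t|^2$ with a random orthogonal projection $\Pi_t$.

(b) Let $n=d=2$, $0<\theta\le1$, $f^1=z_1^2$ and $f^2=|z_1|^{2/\theta}|z|^{2-2/\theta}$. Then $f^2\le f^1=(f^2)^\theta|z|^{2-2\theta}$, so $\varpi(\delta)=\delta^\theta$. Hence every number in $[2/3,1]$ is a critical exponent.

(c) Let $n=2$, $f^1=|z|^2$ and $f^2=|z|^q$ with $1\le q<2$. Then $p^*(f)=\max(2/3,q/2)$. Indeed, for $i=2$, \eqref{B} holds with $\eps_1=1$ and $M$ large. For $i=1$, letting $|z^2|\to\infty$ forces $\eps_2\le1/M$, and the choice $|z^2|^p=2M$ then forces $p\le\max(2/3,q/2)$. For smaller $p$, $\eps_2=1/(2M)$ works. So the strictly quadratic condition of~\cite{FHT} cannot be weakened to a lower power, even for Lipschitz $h$.
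\end{ex}

\section{Global solution: the proof of Theorem~\ref{thm1}}

We shall often use Young's inequality in the form
\begin{equation}\label{young}
\sup_{r\ge0}\big(Lr^p-r^2/E\big)\le c(L,p)\,E^{p/(2-p)},\quad E>0.
\end{equation}

\subsection{A criterion for admissibility}

\begin{prop}\label{crit}
Assume $(\mathscr A1)$ and~\eqref{sign}, and fix $p\in(0,2)$ and $\beta\in\{0,1\}$. Suppose that for every $L>0$ there are a constant $K>0$ and vectors $(M_1,\dots,M_n)$, with arbitrarily large smallest entry and with equal entries if $\beta=1$, having the following property. For each $i$ there are $\eps_j\in(0,1]$, $j\ne i$, such that $\sum_{j\ne i}\eps_jM_j\le M_i/8$ and
\begin{equation}\label{barrier}
f^i\Big(t,\sum_{j\ne i}a_jz^j\Big)+\sum_{j\ne i}\Big[L|z^j|^p-a_jf^j(t,z^j)-\frac{\eps_j}{16M_j}|z^j|^2\Big]\le KM_i
\end{equation}
for all $z$ and all $a_j\in[\eps_j/2,\eps_j]$. Then $p$ is admissible if $\beta=1$, and $z$-admissible if $\beta=0$.
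\end{prop}

\begin{proof}
Suppose that some data $(h,\xi)$ have no bounded solution on $[0,T]$. By Lemma~\ref{local}, there are $t_*\in[0,T)$ and a solution on $(t_*,T]$ such that the functions $m_i(t)=\sup_{t\le s\le T}|Y^i_s|_\infty$ are finite and continuous, and $\max_im_i(t)\to\infty$ as $t\downarrow t_*$.

Let $L$ be a constant depending only on $n$ and~\eqref{growth}, specified below. Take one of the corresponding vectors, with $\min_jM_j>2|\xi|_\infty+1$, and set
\[
t_0:=\sup\{t:\max_jm_j(t)/M_j\ge1\},\quad t_1:=\sup\{t:\max_jm_j(t)/M_j\ge1/2\}.
\]
Then $t_*<t_0<t_1$, and $|Y^j|\le M_j$ on $[t_0,T]$ for all $j$. Fix an index $i$ with $m_i(t_0)=M_i$, and note that $m_i(t_1)\le M_i/2$. All sums below run over $j\ne i$.

\medskip
{\it Step 1. A change of unknown.} For $|y|\le M_j$, put
\[
u_j(y):=\eps_j\int_{-M_j}^y\Big(\frac34-\frac x{4M_j}\Big)dx.
\]
Then $0\le u_j\le2\eps_jM_j$, $\eps_j/2\le u_j'\le\eps_j$ and $u_j''=-\eps_j/(4M_j)$. For $\sigma=\pm1$, define on $[t_0,t_1]$
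\[
X:=\sigma Y^i-\sum u_j(Y^j),\quad a_j:=u_j'(Y^j),\quad w:=\sum a_jZ^j,\quad\zeta:=\sigma Z^i-w.
\]
By It\^o's formula, $dX=-D(Z)\,dt+\zeta\,dW$, where
\[
D(z):=\sigma\big[f^i(t,z^i)+h^i(t,Y,z)\big]-\sum\Big[a_jf^j(t,z^j)+a_jh^j(t,Y,z)+\frac{\eps_j|z^j|^2}{8M_j}\Big].
\]
Let $\hat Z$ be the matrix $Z$ with its $i$th row replaced by $\sigma w$. Then $|Z-\hat Z|=|\zeta|$ and $|\hat Z|\le2\sum|Z^j|$. By $(\mathscr A1)$ and $(\mathscr A2)$, $D(Z)-D(\hat Z)=\zeta b$ for a process $b$ with $|b|\le C''(1+|Z|)$. Since $b\cdot W$ is a BMO martingale, there are an equivalent probability $\widetilde P$ and a $\widetilde P$-Brownian motion $\widetilde W$ such that
\[
dX=-D(\hat Z)\,dt+\zeta\,d\widetilde W.
\]

{\it Step 2. Estimate of the drift.} By~\eqref{growth}, we can choose $L$ so that the terms of $D(\hat Z)$ containing $h$ are at most
\[
L\Big(1+\beta\max_kM_k+\sum|Z^j|^p\Big)\le2LM_i+L\sum|Z^j|^p.
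\]
By~\eqref{sign}, $\sigma f^i(t,\sigma w)\le f^i(t,w)+2C|w|$ for both signs. Moreover,
\[
2C|w|\le\sum\Big[\frac{\eps_j|Z^j|^2}{16M_j}+16C^2\eps_jM_j\Big]\le\sum\frac{\eps_j|Z^j|^2}{16M_j}+2C^2M_i.
\]
Hence~\eqref{barrier} gives $D(\hat Z)\le K'M_i$, with $K':=K+2L+2C^2$.

\medskip
{\it Step 3. Conclusion.} The process $X_t+K'M_it$ is a bounded $\widetilde P$-submartingale, and $X_{t_1}\le M_i/2$. Since $\sum u_j\le M_i/4$ and $\sigma$ is arbitrary,
\[
M_i=m_i(t_0)\le M_i/2+M_i/4+K'M_i(t_1-t_0).
\]
Thus $t_1-t_*\ge1/(4K')$. But $t_1\to t_*$ as $\min_jM_j\to\infty$, which is a contradiction.
\end{proof}

\subsection{Choice of the slopes}

To prove Theorem~\ref{thm1}, we apply Proposition~\ref{crit} with $M_j=M$ and $\eps_j=\eps$ for all $j$.

For (i), take $\eps=\eta/M$ with a small constant $\eta\le1/(8n)$. By $(\mathscr A1)$ and~\eqref{sign},
\[
f^i\Big(t,\sum a_jz^j\Big)\le C+2Cn\eps^2\sum|z^j|^2,\qquad-a_jf^j(t,z^j)\le\frac{\eps|z^j|^2}{64M}+16C^2\eta.
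\]
If $2Cn\eta\le1/64$, the left side of~\eqref{barrier} is therefore at most a constant plus $\sum[L|z^j|^{2/3}-\eta|z^j|^2/(32M^2)]$. This is $O(M)$ by~\eqref{young}.

For (ii), take $\eps=\min(\eps_0,1/(8n))$. By~\eqref{balance}, the left side of~\eqref{barrier} is at most $nC+\sum[(L+C)|z^j|-\eps|z^j|^2/(16M)]$, which is again $O(M)$. \qed

\section{Construction of data without a global solution}

In this section $f$ does not depend on $(\omega,t)$, and $p\in(0,2)$ and $\beta\in\{0,1\}$ are fixed. We write $f(z)$ for the vector $(f^i(z^i))_i$, and set
\[
H(y,z):=\beta|y|+\sum_{j=1}^n(1+|z^j|)^p.
\]
For any adapted $R^n$-valued process $\chi$ with $|\chi|\le1$, the interaction $h=\chi_tH(y,z)$ satisfies $(\mathscr A2)$ and~\eqref{growth}. It is globally Lipschitz if $p\le1$.

Let $S,S'\subset R^n$ be compact. We say that $S'$ \emph{can be steered into $S$ in time $\tau$} if the following holds. For every $[t,t+\tau]\subset[0,T]$ and every $\mathscr F_t$-measurable $S'$-valued initial value $Y_t$, there are bounded adapted processes $(Y,Z,k)$ such that
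\begin{equation}\label{forward}
dY_s=-\big[f(Z_s)+k_s\big]ds+Z_s\,dW_s,\quad|k_s|\le H(Y_s,Z_s),\quad Y_{t+\tau}\in S.
\end{equation}
Such steps can be concatenated, and the choice $Z=0$, $k=0$ keeps $Y$ at rest.

\begin{lem}\label{glue}
Let $S_0,S_1,\dots$ be compact sets with unbounded union. Suppose that $S_{l+1}$ can be steered into $S_l$ in time $\tau_l$, with $\sum_l\tau_l<\infty$. Then there are a bounded $\xi$ and an interaction $h=\chi H$ for which~\eqref{bsde} has no bounded solution on $[0,T]$.
\end{lem}

\begin{proof}
After discarding finitely many sets, we may assume $\sum\tau_l\le T/2$. Choose points $y_l$ in the union with $|y_l|\to\infty$. By concatenation, there is a bounded solution $(Y^{(l)},Z^{(l)},k^{(l)})$ of the equation in~\eqref{forward} on $[T/2,T]$, with $Y^{(l)}_{T/2}=y_l$ and $\xi^{(l)}:=Y^{(l)}_T\in S_0$. It solves the BSDE with data $(\chi^{(l)}H,\xi^{(l)})$, where $\chi^{(l)}:=k^{(l)}/H(Y^{(l)},Z^{(l)})$.

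Partition $\Omega$ into sets $A_l\in\mathscr F_{T/2}$ of positive probability, and put
\[
\xi:=\sum_l1_{A_l}\xi^{(l)},\qquad\chi:=\sum_l1_{A_l}1_{(T/2,T]}\chi^{(l)}.
\]
Suppose that $(Y,Z)$ is a bounded solution for $(\chi H,\xi)$. The pair equal to $(Y,Z)$ on $A_l$, and to $(Y^{(l)},Z^{(l)})$ elsewhere, is a bounded solution on $[T/2,T]$ for $(\chi^{(l)}H,\xi^{(l)})$. By Lemma~\ref{local}(ii), $Y_{T/2}=y_l$ on $A_l$ for every $l$. This contradicts the boundedness of $Y$.
\end{proof}

Let $(e_i)$ be the canonical basis of $R^n$. For a nonempty set $J$ of indices, let $Q_J(R):=\sum_{j\in J}[-R,R]e_j$. In the next two lemmas $i\notin J$, and sums run over $j\in J$.

\begin{lem}\label{cap}
Let $N,V,R>0$, and let $v\in C^2$ satisfy $v\ge0=v(0)$ and $v(\pm R)\ge N$. Suppose that for every $y\in Q_J(R)$ there is $z=(z^j)_{j\in J}$ such that, with $a_j=-v'(y^j)$,
\[
\Psi(y,z):=f^i\Big(\sum a_jz^j\Big)+\sum\Big[|z^j|^p-a_jf^j(z^j)-\tfrac12v''(y^j)|z^j|^2\Big]>V.
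\]
Then, for every $x\in R^n$, the segment $x+[0,N]e_i$ can be steered into $x+Q_J(R)$ in time $N/V$.
\end{lem}

\begin{proof}
By compactness, there are $\delta>0$ and a Borel map $y\mapsto z(y)$ with finitely many values such that $\Psi(y',z(y))>V$ whenever $y,y'\in Q_J(R)$ and $|y-y'|\le\delta$.

Write $Y=x+U$, so that $U^i_t\in[0,N]$ and the other components of $U_t$ vanish. Components outside $J\cup\{i\}$ stay at rest. For $j\in J$ take $k^j=0$. Keep $(Z^j)_{j\in J}$ equal to $z(\cdot)$ at the current position of $(U^j)_{j\in J}$ until this vector has moved by $\delta$, then update, and so on. The coefficients are bounded, so the updating times do not accumulate. This defines $(U^j)_{j\in J}$ until it reaches the boundary of the cube. For the $i$th component take
\[
Z^i=-\sum v'(U^j)Z^j,\qquad k^i=\sum|Z^j|^p.
\]
In It\^o's formula for $U^i+\sum v(U^j)$ the martingale terms cancel, and the drift is $-\Psi\le-V$. Therefore
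\[
U^i_s+\sum v(U^j_s)\le N-V(s-t).
\]
It follows that $U^i$ hits $0$ no later than $t+N/V$, and no later than the time when $(U^j)_{j\in J}$ reaches the boundary. From then on we keep $Y$ at rest.
\end{proof}

\begin{lem}\label{cosh}
Fix $A\ge1$. Let $M$ be large enough, and let $N,V\in[1,M^A]$. Suppose that for all $(a_j)_{j\in J}$ with $0<|a_j|\le2N/M$ there is $z$ such that
\begin{equation}\label{reverse}
f^i\Big(\sum a_jz^j\Big)+\sum\Big[|z^j|^p-a_jf^j(z^j)-\frac{|a_j|}M|z^j|^2\Big]>V.
\end{equation}
Then, for every $x$, the segment $x+[0,N]e_i$ can be steered into $x+Q_J(M\log^2M)$ in time $N/V$.
\end{lem}

\begin{proof}
Put $\lambda:=M^{-2(A+1)/p}$ and $v(y):=\lambda M(\cosh(y/M)-1)$. Define $R>0$ by $v(R)=N$. Then $R=O(M\log M)$, and on $[-R,R]$ we have
\[
|v'|\le\lambda+v/M\le2N/M,\qquad v''\le(\lambda+|v'|)/M.
\]
We check the hypothesis of Lemma~\ref{cap}. If $|a_j|\ge\lambda$ for all $j$, then $\frac12v''(y^j)\le|a_j|/M$, and~\eqref{reverse} applies. If $|a_j|<\lambda$ for some $j$, take $|z^j|=\lambda^{-1/2}$ and let the other rows vanish. By $(\mathscr A1)$, $\Psi\ge M^{A+1}-4C-1>V$.
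\end{proof}

In the rest of this section $\beta=0$. For $i\ne j$ and $\kappa>0$, we say that the \emph{link $j\to i$ has gain $\kappa$} if there is $\eta>0$ with the following property: for all large $R$ and all $x$, the segment $x+[0,2R^\kappa]e_i$ can be steered into $x+[-R,R]e_j$ in time $R^{-\eta}$.

\begin{lem}\label{cycle}
If the product of the gains along some cycle of links exceeds $1$, then $p$ is not $z$-admissible.
\end{lem}

\begin{proof}
Repeat the cycle periodically as $i_0\to i_1\to\cdots$, with gains $\kappa_0,\kappa_1,\dots$. Take $R_0$ large and $x_0=0$, and set
\[
R_{l+1}:=R_l^{\kappa_l},\quad x_{l+1}:=x_l+R_{l+1}e_{i_{l+1}},\quad S_l:=x_l+[-R_l,R_l]e_{i_l}.
\]
Then $S_{l+1}=x_l+[0,2R_l^{\kappa_l}]e_{i_{l+1}}$. All $R_l$ are large, and they grow doubly exponentially. Hence Lemma~\ref{glue} applies.
\end{proof}

\begin{lem}\label{gains}
Let $f^i$ and $f^j$ be positively homogeneous of degree two. The link $j\to i$ has

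(a) every gain $\kappa<p/2$;

(b) every gain $\kappa<p$, if $f^i\ge0$ and $f^j(\pm w)=0$ for some unit vector $w$;

(c) every gain $\kappa<2p/(2-p)$, if in addition $f^i(\pm w)>0$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{cosh} with $J=\{j\}$, $M\log^2M=R$, $N=2R^\kappa$ and $V=NR^\eta$. Take $z^j=rw$ with $r^p=2V$; in case (a), $w$ is any unit vector. The left side of~\eqref{reverse} is at least $r^p-\Theta r^2$, where
\[
\text{(a) }\Theta=C'N/M,\qquad\text{(b) }\Theta=2N/M^2,\qquad\text{(c) }\Theta=C'/M^2.
\]
In (a) we used $|a_j|\le2N/M\le1$, and in (c) we used $ca^2-|a|/M\ge-1/(4cM^2)$ for $c>0$. Thus~\eqref{reverse} holds for large $R$ provided that $\Theta V^{2/p-1}\to0$. In each case this follows from the bound on $\kappa$ when $\eta$ is small.
\end{proof}

\section{The critical exponent: the proofs of Theorems~\ref{thm2} and~\ref{thm3}}

Unless stated otherwise, sums in this section run over $j\ne i$.

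\subsection{Star-shaped diagonal parts}

Theorem~\ref{thm2} follows from the next two steps.

\medskip
{\it Step 1. If $(\mathscr B_{p'})$ holds, then every $p\in(0,p')$ is admissible.} Let~\eqref{B} hold with the exponent $p'$ and the parameters $\bar M$ and $\bar\eps_j$. Put $M_j:=\bar M/16$, $\eta:=1/(8n)$ and $\eps_j:=\eta\bar\eps_j$. Write $a_j=\theta_j\eps_j$ with $\theta_j\in[1/2,1]$. Using star-shapedness, then~\eqref{B} at the rows $\theta_jz^j$, and then star-shapedness again, we get
\begin{align*}
f^i\Big(\sum a_jz^j\Big)&\le\eta f^i\Big(\sum\bar\eps_j\theta_jz^j\Big)\\
&\le\sum\Big[a_jf^j(z^j)+\frac{\eps_j|z^j|^2}{16M_j}-\frac\eta4|z^j|^{p'}\Big]+\bar M.
\end{align*}
Since $Lr^p-\eta r^{p'}/4$ is bounded above, Proposition~\ref{crit} applies.

\medskip
{\it Step 2. If $(\mathscr B_{p'})$ fails, then no $p\in(p',2)$ is admissible.} For every large $M$ there is an index $i=i(M)$ with the following property: for all $\eps_j\in(0,1]$, there is $z$ such that
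\begin{equation}\label{fail}
f^i\Big(\sum\eps_jz^j\Big)+\sum\Big[|z^j|^{p'}-\eps_jf^j(z^j)-\frac{2\eps_j}M|z^j|^2\Big]>\frac M2.
\end{equation}
Put $\eta:=(p-p')/(2p)$, $\Lambda:=M^{2\eta}$ and $N:=M^{1+\eta}$. Let $0<|a_j|\le2N/M$. For large $M$ we may take $\eps_j=|a_j|/\Lambda$ in~\eqref{fail}. Multiply the inequality by $\Lambda$, use $\Lambda f^i(w)\le f^i(\Lambda w)$, and change the sign of $z^j$ for those $j$ with $a_j<0$. By~\eqref{sign}, $-f^j(-z)\le f^j(z)+2C|z|$. We thus obtain rows $z^j$ such that
\[
f^i\Big(\sum a_jz^j\Big)+\sum\Big[\Lambda|z^j|^{p'}-a_jf^j(z^j)+2C|a_j||z^j|-\frac{2|a_j|}M|z^j|^2\Big]>\frac{\Lambda M}2.
\]
Now
\[
\Lambda r^{p'}\le r^p+\Lambda^{p/(p-p')}=r^p+M,\qquad2C|a_j|r\le\frac{|a_j|}Mr^2+2C^2N.
\]
Hence, for large $M$, \eqref{reverse} holds with $J=\{j:j\ne i\}$ and $V=\Lambda M/4$. By Lemma~\ref{cosh}, for every $x$ the point $x+Ne_{i(M)}$ can be steered into $x+[-R,R]^n$ in time $4M^{-\eta}$, where $R=M\log^2M$.

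Take $M_l=2^lM_0$ with $M_0$ large, and let $N_l$ and $R_l$ be the corresponding values of $N$ and $R$. Set
\[
x_0:=0,\quad x_{l+1}:=x_l+N_le_{i(M_l)},\quad S_l:=x_l+[-R_l,R_l]^n.
\]
We have $|x_{l+1}|\ge N_l\ge2\sqrt nR_{l+1}$, so $H\ge|y|\ge N_l/2$ on $S_{l+1}$; here we use $\beta=1$. With $Z=0$, every point of $S_{l+1}$ can therefore be moved along a straight line to $x_{l+1}$ at speed $N_l/2$. From $x_{l+1}$ we steer into $S_l$. The total time is $O(M_l^{-\eta}\log^2M_l)$, which is summable, and Lemma~\ref{glue} applies. \qed

\subsection{Homogeneous diagonal parts of constant sign}

We prove parts (ii) and (iii) of Theorem~\ref{thm3}. If all $f^j$ are definite, then~\eqref{B} holds for each $p<2$, with a small constant $\eps_j$ and $M$ large. This gives (ii), which is also contained in~\cite[Theorem 2.5]{FHT}.

\medskip
{\it Step 1. The lower bound.} By homogeneity,
\begin{equation}\label{loja}
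f^i\Big(\sum w^j\Big)\le\varpi(\delta)\sum\big[|w^j|^2+f^j(w^j)/\delta\big]\quad\text{for all }w.
\end{equation}
Suppose that $\theta\in[0,1]$ and that $\varpi(\delta)\le C_1\delta^\theta$ for arbitrarily small $\delta$. We claim that $p=2/(3-\theta)$ is admissible. For such a $\delta$, take $M_j=M:=1/\delta$ and $\eps_j=\eps:=\eta M^{\theta-1}$, where $\eta\le1/(8n)$ and $C_1\eta\le1/32$. For $0\le a_j\le\eps$, \eqref{loja} gives
\[
f^i\Big(\sum a_jz^j\Big)\le\sum\Big[\frac{\eps|z^j|^2}{32M}+a_jf^j(z^j)\Big].
\]
By~\eqref{young}, the left side of~\eqref{barrier} is $O(M^{(2-\theta)p/(2-p)})=O(M)$. Proposition~\ref{crit} proves the claim.

The claim applies to $\theta=0$ and to every $\theta\in[0,\vartheta)$, so $p^*(f)\ge2/(3-\vartheta)$. It applies to $\theta=\vartheta$ if $\liminf\delta^{-\vartheta}\varpi(\delta)<\infty$. If $f$ is semi-algebraic, then so is $\varpi$. A positive semi-algebraic function is asymptotic at $0$ to a constant times a power (see~\cite{BCR}), so $\varpi(\delta)\sim c\delta^\vartheta$ in that case.

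\medskip
{\it Step 2. The upper bound.} Let some component be degenerate, and let $p>2/(3-\vartheta)$. If $\vartheta=1$, put $\theta=1$. Otherwise choose $\theta\in(\vartheta,1)$ with $p>2/(3-\theta)$. Suppose that $M$ is large and that~\eqref{B} holds at $M$ for every $i$. We claim that, for some $i$ and some degenerate $f^j$ with $j\ne i$,
\begin{equation}\label{small}
\eps_j\le2nM^{\theta-1}.
\end{equation}
This is trivial if $\theta=1$. If $\theta<1$, there are $i$ and rows $w^j$ such that
\[
\sum|w^j|^2\le1,\qquad\sum f^j(w^j)\le1/M,\qquad f^i\Big(\sum w^j\Big)\ge M^{-\theta},
\]
and $w^j=0$ whenever $f^j$ is definite. Indeed, if all components are degenerate, this follows from $\varpi(1/M)\ge M^{-\theta}>1/M$. If some $f^i$ is definite, take one row to be a unit zero of a degenerate component, and let the other rows vanish.

Insert $z^j=rw^j/\eps_j$ in~\eqref{B}, divide by $r^2$ and let $r\to\infty$. This gives
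\[
M^{-\theta}\le\sum\eps_j^{-1}\big[f^j(w^j)+|w^j|^2/M\big]\le\frac2M\sum_{j:\,w^j\ne0}\eps_j^{-1},
\]
which proves~\eqref{small}.

Now test~\eqref{B} with a row $z^j$ such that $f^j(z^j)=0$ and $|z^j|^2=M^{3-\theta}$, the other rows being zero. By~\eqref{small}, $M^{p(3-\theta)/2}\le(2n+1)M$, which is false for large $M$. So $(\mathscr B_p)$ fails, and Theorem~\ref{thm2} gives $p^*(f)\le2/(3-\vartheta)$. \qed

\subsection{Homogeneous diagonal parts that change sign}

We prove part (i) of Theorem~\ref{thm3}. Fix $p\in(0,2)$. Let $f^j$ change sign, and take any $i\ne j$.

\medskip
{\it Step 1. Choice of the orientation.} Write $\phi\prec\psi$ if there is $a>0$ such that $a\phi\le\psi$ and $a\phi\ne\psi$. We can arrange that $f^i$ is nonnegative or changes sign, and that neither $f^i\prec f^j$ nor $f^i\prec\check f^j$ holds. If $f^i$ has constant sign, it suffices to reflect it so that $f^i\ge0$. If $f^i$ changes sign, note that $\prec$ is transitive and irreflexive on functions that change sign. Hence one of $f^i,\check f^i,f^j,\check f^j$ is maximal among these four, and we reflect and relabel so that it is $f^i$.

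For $\psi\in\{f^j,\check f^j\}$ and $a\ge0$, put $\mu_\psi(a):=\max_{|z|=1}(af^i-\psi)(z)$. If $\psi=a_0f^i$ for some $a_0>0$, then $\mu_\psi(a)\ge c|a-a_0|$ with $c>0$. Otherwise $\mu_\psi$ is continuous and positive on $[0,\infty)$. It is constant if $f^i=0$, and tends to infinity if not, so $\inf\mu_\psi>0$.

The quantity $\max_{|z|=1}[f^i(az)-af^j(z)]$ equals $a\mu_{f^j}(a)$ for $a\ge0$, and $|a|\mu_{\check f^j}(|a|)$ for $a\le0$. Consequently there are $c>0$ and a finite set $\Sigma\ni0$ such that
\begin{equation}\label{pencil}
\max_{|z|=1}\big[f^i(az)-af^j(z)\big]\ge c\dist(a,\Sigma)\quad\text{for all real }a.
\end{equation}

{\it Step 2. The link $j\to i$ has every gain $\kappa>0$.} Put $N:=2R^\kappa$, $V:=NR$, $r:=(V+1)^{1/p}$ and $\lambda:=r^{-2}$. Let $v$ be the solution on the real line of
\[
v''=\lambda+c\dist(-v',\Sigma),\qquad v(0)=v'(0)=0.
\]
It is convex and nonnegative. On each side of $0$, $|v'|$ reaches $N$ within the distance
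\[
\int_{-N}^N\frac{da}{\lambda+c\dist(a,\Sigma)}=O(\log R).
\]
Hence $v(\pm R)\ge N$ for large $R$. Take $z^j$ to be $r$ times a maximizer in~\eqref{pencil}. Then $\Psi\ge r^p-\lambda r^2/2>V$, and Lemma~\ref{cap} applies with the time $N/V=1/R$.

By Lemma~\ref{gains}(a), the link $i\to j$ has gain $p/4$. Taking $\kappa>4/p$ in Lemma~\ref{cycle}, we see that $p$ is not $z$-admissible. \qed

\begin{proof}[Proof of Corollary~\ref{cor}]
If~\eqref{compare} holds, then $\varpi(\delta)=O(\delta)$, and the exponent $1$ is admissible by Step 1 of Section 5.2.

Conversely, suppose that solutions exist for all Lipschitz $h$. The counterexamples with $p=1$ are Lipschitz, so $p^*(f)\ge1$. By Theorem~\ref{thm3}, no component changes sign, and either all components are definite or $\vartheta=1$. In the first case~\eqref{compare} is clear. In the second, $\varpi(\delta)\sim c\delta$, and we let $\delta\to0$ in~\eqref{loja}.

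Nonnegative quadratic forms with the same kernel satisfy~\eqref{compare}, so that $\vartheta=1$. If $\ker f^j\not\subset\ker f^i$ for some $i,j$, then $\varpi$ is bounded away from zero, so that $\vartheta=0$. This gives the table.
\end{proof}

\section{Interactions bounded in $y$: the proof of Theorem~\ref{thm4}}

Put $q:=2p/(2-p)$. If two kernels are not comparable, then by Lemma~\ref{gains}(c) both links between these components have every gain below $q$. Since $q>1$ for $p>2/3$, Lemma~\ref{cycle} and Theorem~\ref{thm1}(i) settle this case.

Suppose now that the kernels are totally ordered. Number the distinct nonzero kernels $1,\dots,m$ in increasing order. Let $\rho(i)$ be the number of $\ker f^i$, with $\rho(i)=0$ if $f^i$ is definite.

\medskip
{\it Step 1. No $p>\pi_m$ is $z$-admissible.} If $m\ge2$, choose a cycle of components with $\rho=m,m-1,\dots,1,m$. By Lemma~\ref{gains}, its first $m-1$ links have every gain below $q$, and its last link has every gain below $p$. Since $pq^{m-1}>1$, Lemma~\ref{cycle} applies.

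If $m=1$, then $p>1$. Take the two links between a degenerate component and any other component. The product of their gains can be made arbitrarily close to $p^2$ if the other component is degenerate, and to $qp/2$ if it is definite. Both numbers exceed $1$.

\medskip
{\it Step 2. The exponent $p=\pi_m$ is $z$-admissible.} Here $1<q\le2$ and $p=q^{1-m}$. We apply Proposition~\ref{crit} with $M_j:=M^{q^{-\rho(j)}}$ and $M$ large. Fix $i$ and a small constant $\eta$. For $j\ne i$, define $\eps_j$, $E_j$ and $G_j$ as follows.
\[
\begin{array}{c|ccc}
&\eps_j&E_j&G_j\\ \hline
\rho(j)>\rho(i)&\eta M_j^{-1}&M_j^2&M_j^q\\
1\le\rho(j)\le\rho(i)&\eta M_j^{p-1}&M_j^{2-p}&M_j^p\\
\rho(j)=0&\eta M_j^{p/2-1}&M_j^{1-p/2}&M_j^{p/2}
\end{array}
\]
In the first case $G_j=M^{q^{1-\rho(j)}}\le M_i$. In the other two, $G_j\le M^{p/q}=M^{q^{-m}}\le M_i$. In all cases $\eps_jM_j\le\eta G_j$ and $G_j=E_j^{p/(2-p)}$. In particular, $\sum\eps_jM_j\le M_i/8$ for small $\eta$.

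We have $f^i(\sum a_jz^j)\le n\sum a_j^2f^i(z^j)$. For small $\eta$, the term $na_j^2f^i(z^j)$ is at most $\eps_j|z^j|^2/(32M_j)$ in the first case. In the other two cases it is at most $\frac12a_jf^j(z^j)$, because $\ker f^j\subset\ker f^i$ implies $f^i\le C'f^j$. In the third case we also have $\frac12a_jf^j(z^j)\ge c\eps_j|z^j|^2$. Therefore the left side of~\eqref{barrier} is at most
\[
\sum_{j\ne i}\big[L|z^j|^p-c'|z^j|^2/E_j\big],
\]
with $c'>0$ independent of $M$. By~\eqref{young}, this is $O(\sum G_j)=O(M_i)$. \qed

\medskip
The interactions constructed in Lemma~\ref{glue} are random. We close with an example in which the whole generator is fixed and deterministic.

\begin{ex}\label{explicit}
Let $n=d=2$, $0<p\le1$ and $\varphi(r):=\min(r,r^p)$. Consider
\[
g^1(z)=(z^1_1)^2+\varphi(|z^2|),\qquad g^2(z)=(z^2_2)^2+\varphi(|z^1|).
\]
This system has a global bounded solution for every bounded $\xi$ if and only if $p\le2/3$.

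Sufficiency follows from Theorem~\ref{thm1}(i). For $p>2/3$, we repeat the construction of the links $1\to2$ and $2\to1$ in Lemma~\ref{gains}(c), now with $k^1=\varphi(|Z^2|)$ and $k^2=\varphi(|Z^1|)$ at all times. The choice $Z=0$ still keeps $Y$ at rest. The rows $z^j$ chosen in Lemmas~\ref{cosh} and~\ref{gains} are large, so $k^i=|Z^j|^p$ as before.

The only change in Lemma~\ref{cap} is that $U^j$ has the additional drift $-\varphi(|v'(U^j)||Z^j|)$, which is Lipschitz in $U^j$ between updates. This adds to $\Psi$ the term $-a_j\varphi(|a_j||z^j|)\ge-a_j^2|z^j|$. In the case $|a_j|<\lambda$ of Lemma~\ref{cosh}, this term is at least $-1$. In Lemma~\ref{gains}(c), it is absorbed by half of $f^i(a_jz^j)=a_j^2|z^j|^2$. Both links therefore keep their gains. The proofs of Lemmas~\ref{cycle} and~\ref{glue} then give a bounded $\xi$ for which the generator $g$ has no bounded solution on $[0,T]$.
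\end{ex}

\begin{thebibliography}{99}
\small
\bibitem{BF} A. Bensoussan and J. Frehse, Smooth solutions of systems of quasilinear parabolic equations, ESAIM Control Optim. Calc. Var., 8 (2002), 169--193.
\bibitem{Bismut} J.-M. Bismut, Conjugate convex functions in optimal stochastic control, J. Math. Anal. Appl., 44 (1973), 384--404.
\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, Real Algebraic Geometry, Springer, 1998.
\bibitem{BQR} R. Buckdahn, M. Quincampoix and A. R\u a\c scanu, Viability property for a backward stochastic differential equation and applications to partial differential equations, Probab. Theory Related Fields, 116 (2000), 485--504.
\bibitem{CN} P. Cheridito and K. Nam, Multidimensional quadratic and subquadratic BSDEs with special structure, Stochastics, 87 (2015), 871--884.
\bibitem{FHT} S. Fan, Y. Hu and S. Tang, Multi-dimensional backward stochastic differential equations of diagonally quadratic generators: the general result, J. Differential Equations (2023); theorem numbers as in arXiv:2007.04481.
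\bibitem{FHT25} S. Fan, Y. Hu and S. Tang, Multi-dimensional non-Markovian backward stochastic differential equations of interactively quadratic generators, Electron. J. Probab. (2025); arXiv:2410.08748.
\bibitem{FHT26} S. Fan, Y. Hu and S. Tang, Systems of quadratic BSDEs with unbounded terminal data, arXiv:2611.29271.
\bibitem{FR} C. Frei and G. dos Reis, A financial market with interacting investors: does an equilibrium exist?, Math. Financ. Econ., 4 (2011), 161--182.
\bibitem{HIM} Y. Hu, P. Imkeller and M. M\"uller, Utility maximization in incomplete markets, Ann. Appl. Probab., 15 (2005), 1691--1712.
\bibitem{HT14} Y. Hu and S. Tang, Multi-dimensional backward stochastic differential equations of diagonally quadratic generators, arXiv:1408.4579, version of August 2014.
\bibitem{HT} Y. Hu and S. Tang, Multi-dimensional backward stochastic differential equations of diagonally quadratic generators, Stochastic Process. Appl., 126 (2016), 1066--1086.
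\bibitem{Kaz} N. Kazamaki, Continuous Exponential Martingales and BMO, Lecture Notes in Math. 1579, Springer, 1994.
\bibitem{Kob} M. Kobylanski, Backward stochastic differential equations and partial differential equations with quadratic growth, Ann. Probab., 28 (2000), 558--602.
\bibitem{KP} D. Kramkov and S. Pulido, Stability and analytic expansions of local solutions of systems of quadratic BSDEs with applications to a price impact model, SIAM J. Financial Math., 7 (2016); arXiv:1410.6144.
\bibitem{Luo} P. Luo, A type of globally solvable BSDEs with triangularly quadratic generators, Electron. J. Probab., 25 (2020), no. 112.
\bibitem{PP} E. Pardoux and S. Peng, Adapted solution of a backward stochastic differential equation, Systems Control Lett., 14 (1990), 55--61.
\bibitem{ST} H. M. Soner and N. Touzi, Dynamic programming for stochastic target problems and geometric flows, J. Eur. Math. Soc., 4 (2002), 201--236.
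\bibitem{TY} S. Tang and G. Yang, Multi-dimensional mean-field type backward stochastic differential equations with diagonally quadratic generators, arXiv:2303.16872.
\bibitem{Tev} R. Tevzadze, Solvability of backward stochastic differential equations with quadratic growth, Stochastic Process. Appl., 118 (2008), 503--515.
\bibitem{XZ} H. Xing and G. \v Zitkovi\'c, A class of globally solvable Markovian quadratic BSDE systems and applications, Ann. Probab., 46 (2018), 491--550.
\bibitem{Yang} G. Yang, Multi-dimensional backward stochastic differential equations of diagonally quadratic generators with a special structure, arXiv:2302.12470.
\end{thebibliography}

\end{document}
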